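\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Large deviations under Kesten's condition]{A short proof of precise
large deviations for stochastic recurrence equations under Kesten's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buraczewski, Damek, Mikosch and Zienkiewicz [\emph{Ann. Probab.} \textbf{41}
(2013) 2755--2790] found the large deviation asymptotics for partial sums of
the stationary solution to $Y_n=A_nY_{n-1}+B_n$ under Kesten's condition. We
give a short proof of their theorem. The expectation of a smooth function of
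the partial sum is written as a telescoping sum, whose terms are controlled by
Taylor's formula and the tail of a single $Y_i$. The only nonelementary input
is the Kesten--Goldie theorem: no blocks, regeneration, change of measure or
exponential inequalities are used. The argument also removes the upper bound
on the deviation level and the additional moment assumptions.
\end{abstract}

\maketitle

\section{Introduction}

The stochastic recurrence equation
\begin{equation}\label{sre}
Y_n=A_nY_{n-1}+B_n,\qquad n\in\mathbb Z,
\end{equation}
driven by an i.i.d.\ sequence $(A_i,B_i)$ in $(0,\infty)\times\R$, is a
standard model in which light-tailed input can produce heavy-tailed output.
Letters without an index will denote generic elements of stationary sequences.
When $\E\log A<0$ and $\E\log^+|B|<\infty$, the only stationary solution is
$Y_n=\sum_{i\le n}A_{i+1}\cdots A_nB_i$, and $(Y_n)$ always denotes this
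solution. Both conditions hold in the setting of the following theorem.

\begin{theorem}[Kesten \cite{Kes}, Goldie {\cite[Theorem 4.1]{Gol}}]\label{KG}
Suppose that
\begin{itemize}
\item $\E A^\alpha=1$ for some $\alpha>0$;
\item $\rho=\E(A^\alpha\log A)$ and $\E|B|^\alpha$ are finite;
\item $\log A$ has a nonarithmetic distribution;
\item $\PP\{Ax+B=x\}<1$ for all $x\in\R$.
\end{itemize}
Then the limits $c^\pm=\lim_{x\to\infty}x^\alpha\,\PP\{\pm Y>x\}$ exist and
are finite, and $c^++c^->0$.
\end{theorem}

Our subject is the tail of the partial sums $S_n=Y_1+\cdots+Y_n$, centered by
\[
d_n=0\quad\text{if }\alpha\le1,\qquad d_n=\E S_n\quad\text{if }\alpha>1.
\]
For i.i.d.\ summands with the same tails, the classical results of A.~V. and
S.~V. Nagaev \cite{AVN,SVN} and of Cline and Hsing \cite{CH} give
\[
\lim_{n\to\infty}\sup_{x\ge b_n}
\left|\frac{\PP\{S_n-d_n>x\}}{n\,\PP\{|Y|>x\}}-\frac{c^+}{c^++c^-}\right|=0
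\]
whenever $b_n$ grows fast enough.

Buraczewski, Damek, Mikosch and Zienkiewicz \cite{BDMZ} proved the analog for
\eqref{sre}, in which the limit acquires an additional factor. They assume
moments of order $\alpha+\eps$ and obtain the limit for $b_n\le x\le e^{s_n}$,
$s_n=o(n)$. Their proof sorts the products $A_i\cdots A_j$ by length, forms
blocks of about $\rho^{-1}\log x$ terms, and applies a different exponential
inequality in each of three ranges of $\alpha$. Mikosch and Wintenberger
\cite{MW13,MW14,MW16} developed a general approach for regularly varying
stationary sequences. It requires an anti-clustering condition and a separate
large deviation bound for the sum of the small values. For Markov chains they
verify the latter by regeneration, which for \eqref{sre} needs further
conditions on $(A,B)$. Regeneration also underlies the sample-path results of
Chen, Rhee and Zwart \cite{CRZ}, for $\alpha>1$ and $x$ of order $n$.

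The aim of this paper is a direct proof of the theorem of \cite{BDMZ}. We add
one summand at a time, at the \emph{beginning} of the sum. By linearity of
\eqref{sre}, this turns $Y_0\eta_k+R$ into $Y_0(1+\eta_k)+R$, where
$\eta_k=A_1+A_1A_2+\cdots+A_1\cdots A_k$ and $Y_0$ is independent of
$(\eta_k,R)$. The effect of one step on a smooth function of the sum is thus
an integral against the law of $Y$. Taylor's formula bounds this integral, and
the same bound shows that $R$ is negligible after centering.

Several ingredients are borrowed. Telescoping sums were used in heavy-tailed
limit theory by Jakubowski \cite{J93,J97}, by Bartkiewicz et al.\ \cite{BJMW}
and in \cite{MW13,MW14,MW16}, which is the work closest to ours. The constant
$\kappa$ below already appears in \cite{BJMW}. Smooth test functions go back
to Lindeberg \cite{Lin}, and the iteration in Lemma~\ref{rem} is in the spirit
of Hoffmann-J{\o}rgensen's inequality \cite{HJ}. Our contribution is to
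estimate every term of the exact telescoping sum for \eqref{sre}, without
truncating the summands. Neither an anti-clustering condition nor a bound for
the small values then has to be checked.

Section~\ref{main} states the result and compares it with that of
\cite{BDMZ}. Section~\ref{proof} contains the proof, which treats all
$\alpha>0$ together.

\section{Main result}\label{main}

Put $\eta_k=\sum_{i=1}^kA_1\cdots A_i$, $\eta=\lim_{k\to\infty}\eta_k$ and
\[
\kappa=\E\bigl[(1+\eta)^\alpha-\eta^\alpha\bigr].
\]
This constant is positive and finite; see \eqref{mom} below. The large
deviation regions are described by
\[
\gamma_n=\begin{cases}
n^{1/\alpha},&\alpha\in(0,1)\cup(1,2),\\
n(\log n)^2,&\alpha=1,\\
n^{1/2}\log n,&\alpha\ge2.
\end{cases}
\]

\begin{theorem}\label{thm}
Under the conditions of Theorem~\ref{KG}, let $b_n\ge0$ satisfy
$b_n/\gamma_n\to\infty$. Then
\begin{equation}\label{limit}
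\lim_{n\to\infty}\sup_{x\ge b_n}
\left|\frac{\PP\{S_n-d_n>x\}}{n\,\PP\{|Y|>x\}}
-\frac{\kappa\,c^+}{c^++c^-}\right|=0
\end{equation}
and
\begin{equation}\label{bound}
\sup_{n\ge1}\sup_{x\ge b_n}\frac{\PP\{S_n-d_n>x\}}{n\,\PP\{|Y|>x\}}<\infty.
\end{equation}
\end{theorem}

The left tail, with $c^-$ in the numerator, is obtained by applying the
theorem to $(A,-B)$.

All assertions of \cite[Theorem 2.1]{BDMZ} follow on choosing
$b_n=n^{1/\alpha}(\log n)^M$ with $M>2$ if $\alpha\le2$, and
$b_n=c_nn^{1/2}\log n$ with $c_n\to\infty$ if $\alpha>2$. The restriction
$x\le e^{s_n}$ and the moments of order $\alpha+\eps$ are not needed.

\begin{remark}\label{const}
The constant $\kappa$ is the one denoted by $c_\infty$ in the proof in
\cite[Appendix B]{BDMZ}, namely $\lim_kk^{-1}\E\eta_k^\alpha$. Indeed,
$\E A^\alpha=1$ gives
\[
\E\eta_{k+1}^\alpha-\E\eta_k^\alpha
=\E\bigl[(1+\eta_k)^\alpha-\eta_k^\alpha\bigr]\to\kappa.
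\]
In \cite[Theorem 1.1]{BDMZ} the same symbol is introduced as the tail constant
for $B\equiv1$, which equals $\kappa/(\alpha\rho)$. The large deviation theorem
must be read with the first meaning.
\end{remark}

\begin{remark}
According to \cite[Remark 2.2]{BDMZ} and \cite[Section 1]{MW13}, the limit
relation does not extend to unbounded regions. Theorem~\ref{thm} shows that it
does for the stationary solution. An upper bound on $x$ is needed for the sums
$\widetilde S_n=S_n-Y_0\eta_n$ of the recursion started at zero, to which
\cite{BDMZ} reduce the problem: these have a finite moment of order $\alpha$.
At very high levels the discarded term $Y_0\eta_n$ takes over. For fixed $n$ it
yields $x^\alpha\PP\{S_n>x\}\to c^+\E\eta_n^\alpha$ as $x\to\infty$, and
$\E\eta_n^\alpha\sim n\kappa$, in agreement with \eqref{limit}.
\end{remark}

\section{Proof of the main result}\label{proof}

\subsection{Basic decompositions}

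Let $\mu=0$ if $\alpha\le1$ and $\mu=\E Y$ if $\alpha>1$. Set $Z_i=Y_i-\mu$ and
$D_i=B_i+(A_i-1)\mu$. Then $Z_i=A_iZ_{i-1}+D_i$ and $\E|D|^\alpha<\infty$.
Iterating the recursion gives
\begin{equation}\label{dec}
T_k:=S_k-d_k=Z_1+\cdots+Z_k=Z_0\eta_k+R_k,\qquad k\ge0,
\end{equation}
where
\[
R_k=\sum_{j=1}^kD_j\,(1+A_{j+1}+\cdots+A_{j+1}\cdots A_k).
\]
The variable $Z_0$ is independent of $(\eta_k,R_k)$. Separating the first step,
we also have
\begin{equation}\label{first}
\eta_k=A_1(1+\eta'_{k-1}),\qquad R_k=D_1(1+\eta'_{k-1})+R'_{k-1},\qquad k\ge1,
\end{equation}
where $(\eta'_{k-1},R'_{k-1})$ is a copy of $(\eta_{k-1},R_{k-1})$ independent
of $(A_1,D_1)$.

By stationarity, $T_{k+1}$ has the law of $Z_0+T_k=Z_0(1+\eta_k)+R_k$. Hence,
for every bounded measurable $f$ with $f(0)=0$,
\begin{equation}\label{tel}
\E f(T_n)=\sum_{k=0}^{n-1}\bigl(\E f(T_{k+1})-\E f(T_k)\bigr)
=\sum_{k=0}^{n-1}\E\,G_f(\eta_k,R_k),
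\end{equation}
where
\[
G_f(s,r)=\E\bigl[f(r+(1+s)Z)-f(r+sZ)\bigr],\qquad s\ge0,\ r\in\R.
\]

The following notation is fixed from now on.
\begin{itemize}
\item $(\beta,q)=(\alpha/2,1)$ if $\alpha\le1$, and $(\beta,q)=(1,2)$ if
$\alpha>1$.
\item $\delta$ is a number with $\max(\alpha-2,0)<\delta<\alpha-\beta$.
\item $v(h)=\E\min(1,|Z|/h)^q$ for $h>0$. This function is positive and
nonincreasing, and $v(h/t)\le t^2v(h)$ for $t\ge1$.
\item $c$ is a positive constant that may change from line to line. It never
depends on $n,k,x,u,h,r$ or $s$.
\end{itemize}

For $0<p<\alpha$, Jensen's inequality gives $\E A^p<1$, since $A$ is not
constant. By Minkowski's inequality if $p\ge1$, and by subadditivity if $p<1$,
\begin{equation}\label{mom}
\E(1+\eta)^p<\infty,\qquad 0<p<\alpha.
\end{equation}
In particular $\kappa<\infty$, because
$0<(1+s)^\alpha-s^\alpha\le c(1+s)^{\alpha-\beta}$. Theorem~\ref{KG} gives
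$x^\alpha\PP\{Z>x\}\to c^+$, and $\PP\{|Z|>y\}\le cy^{-\alpha}$ for all $y>0$.
Integrating this bound, we obtain
\begin{equation}\label{tails}
\E\bigl[|Z|^\beta\one_{\{|Z|>y\}}\bigr]\le cy^{\beta-\alpha}\quad(y>0),\qquad
x^\alpha v(x)\le c\,\ell(x)\quad(x\ge e),
\end{equation}
where
\[
\ell(x)=\begin{cases}
1,&\alpha\in(0,1)\cup(1,2),\\
\log x,&\alpha\in\{1,2\},\\
x^{\alpha-2},&\alpha>2.
\end{cases}
\]

Three steps remain.
\begin{itemize}
\item In Section~\ref{s:inc} we bound $G_f$ for smooth $f$.
\item In Section~\ref{s:rem} we insert this bound into \eqref{tel} to control
the tail of $R_k$.
\item In Section~\ref{s:fin} we pass to the limit in \eqref{tel}.
\end{itemize}

\subsection{Bounds for the increments $G_f$}\label{s:inc}

\begin{lemma}\label{inc}
Let $u\ge0$ and $h>0$. Let $f:\R\to[0,1]$ be a $C^2$ function that vanishes on
$[-u-h,u+h]$ and satisfies $|f'|\le K/h$ and $|f''|\le K/h^2$. Then, for all
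$s\ge0$ and $r\in\R$,
\[
|G_f(s,r)|\le c\,h^{-\alpha}(1+s)^{\alpha-\beta}
+c\,v(h)(1+s)^\beta\one_{\{|r|>u\}},
\]
where $c$ depends on $f$ only through $K$.
\end{lemma}

\begin{proof}
Since $\E Z=0$ when $\alpha>1$, we have $G_f(s,r)=\E g(Z)$ with
\[
g(z)=f(r+(1+s)z)-f(r+sz)-zf'(r)\one_{\{\alpha>1\}}.
\]
If $\alpha\le1$, then $|g(z)|\le\min(1,K|z|/h)$. If $\alpha>1$, then
\[
g(z)=z\int_0^1\bigl[f'(r+(s+t)z)-f'(r)\bigr]\,dt,
\]
so $|g(z)|$ is at most $2K|z|/h$ and at most $K(1+s)z^2/h^2$. In both cases,
\[
|g(z)|\le c\,(|z|/h)^\beta\qquad\text{and}\qquad
|g(z)|\le c\,(1+s)^\beta(|z|/h)^q.
\]
Moreover, $g(z)=0$ if $(1+s)|z|\le h$ and $|r|\le u$. Using the first bound
when $(1+s)|z|>h$ and the second otherwise, we get
\[
|g(z)|\le c\,(|z|/h)^\beta\one_{\{|z|>h/(1+s)\}}
+c\,(1+s)^\beta\min(1,|z|/h)^q\,\one_{\{|r|>u\}}.
\]
Now put $z=Z$, take expectations and apply \eqref{tails} with $y=h/(1+s)$.
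\end{proof}

\subsection{Bounds for the remainders $R_k$}\label{s:rem}

The second term in Lemma~\ref{inc} leads to the weighted tail
\[
\Psi_n(u)=\max_{0\le k\le n}\E\bigl[(1+\eta_k)^\beta\one_{\{|R_k|>u\}}\bigr],
\qquad u\ge0,
\]
which is bounded by $\E(1+\eta)^\beta<\infty$.

\begin{lemma}\label{rem}
There are $c,\lambda>0$ such that, for all $n\ge1$ and $x>0$,
\[
\Psi_n(x)\le c\Bigl(nx^{-\alpha}+x^{-\delta}+e^{-\lambda/\sqrt{nv(x)}}\Bigr).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: A recursive inequality.} We show that, for some constant $c_0$
and all $n\ge1$, $u\ge0$ and $h>0$,
\begin{equation}\label{rec}
\Psi_n(u+3h)\le\bigl(\E A^\beta+c_0nv(h)\bigr)\Psi_n(u)
+c\,(nh^{-\alpha}+h^{-\delta}).
\end{equation}
Since $R_0=0$, it is enough to consider $1\le k\le n$. We use
$(1+\eta_k)^\beta\le1+\eta_k^\beta$ and treat the two terms separately.

Fix a $C^2$ function $\varphi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to
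$1$ on $[1,\infty)$, and let $f(t)=\varphi((|t|-u-h)/h)$. By \eqref{tel},
Lemma~\ref{inc} and \eqref{mom},
\[
\PP\{|T_k|>u+2h\}\le\E f(T_k)\le c\,nh^{-\alpha}+c_0nv(h)\Psi_n(u).
\]
By \eqref{dec} we have $|R_k|\le|T_k|+|Z_0|\eta$, and Markov's inequality gives
$\PP\{|Z_0|\eta>h\}\le h^{-\delta}\,\E|Z|^\delta\,\E\eta^\delta$. Therefore
\begin{equation}\label{one}
\PP\{|R_k|>u+3h\}\le c_0nv(h)\Psi_n(u)+c\,(nh^{-\alpha}+h^{-\delta}).
\end{equation}

Next, \eqref{first} implies
\[
\one_{\{|R_k|>u+3h\}}\le\one_{\{|R'_{k-1}|>u\}}
+h^{-\delta}|D_1|^\delta(1+\eta'_{k-1})^\delta.
\]
Multiply by $\eta_k^\beta=A_1^\beta(1+\eta'_{k-1})^\beta$ and use independence
to obtain
\begin{equation}\label{two}
\E\bigl[\eta_k^\beta\one_{\{|R_k|>u+3h\}}\bigr]\le\E A^\beta\,\Psi_n(u)
+h^{-\delta}\,\E\bigl[A^\beta|D|^\delta\bigr]\,\E(1+\eta)^{\beta+\delta}.
\end{equation}
The last two expectations are finite because $\beta+\delta<\alpha$. Adding
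\eqref{one} and \eqref{two} proves \eqref{rec}.

\emph{Step 2: Iteration.} Let $\theta=(1+\E A^\beta)/2<1$, and let $L\ge0$ be
the largest integer with $c_0n(6L)^2v(x)\le1-\theta$. For $1\le j\le L$, put
\[
h_j=\frac{x}{6L}+\frac{x}{12j^2},\qquad u_j=x-3(h_1+\cdots+h_j),
\]
and let $u_0=x$. All $u_j$ are nonnegative. Since $h_j\ge x/(6L)$, we have
$c_0nv(h_j)\le1-\theta$, so that $\E A^\beta+c_0nv(h_j)\le\theta$. Since also
$h_j\ge x/(12j^2)$, inequality \eqref{rec} yields
\[
\Psi_n(u_{j-1})\le\theta\,\Psi_n(u_j)
+c\,j^{2\alpha}(nx^{-\alpha}+x^{-\delta}),\qquad1\le j\le L.
\]
Consequently,
\[
\Psi_n(x)\le\theta^L\,\E(1+\eta)^\beta
+c\,(nx^{-\alpha}+x^{-\delta})\sum_{j\ge1}\theta^{j-1}j^{2\alpha},
\]
which is trivially true for $L=0$ as well. The series converges, and
$L+1\ge c/\sqrt{nv(x)}$ by the maximality of $L$. The lemma follows.
\end{proof}

\subsection{Final steps in the proof of Theorem~\ref{thm}}\label{s:fin}

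By Theorem~\ref{KG}, relation \eqref{limit} will follow if we prove that
\begin{equation}\label{goal}
n^{-1}x^\alpha\,\PP\{T_n>x\}\to\kappa\,c^+
\end{equation}
along every sequence $x=x_n$ with $x_n/\gamma_n\to\infty$. Fix such a sequence,
and take $n$ so large that $x\ge e$.

\medskip
\emph{Step 1: The remainder is negligible.} We claim that
\begin{equation}\label{neg}
\ell(x)\,\Psi_n(\eps x)\to0\qquad\text{for every }\eps\in(0,1).
\end{equation}
Let $w=n\ell(x)x^{-\alpha}$. By Lemma~\ref{rem} and \eqref{tails}, with $c$ and
$\lambda$ now depending on $\eps$,
\[
\ell(x)\Psi_n(\eps x)\le
c\bigl(w+\ell(x)x^{-\delta}+\ell(x)e^{-\lambda/\sqrt w}\bigr).
\]
The middle term tends to zero by the choice of $\delta$. If
$\alpha\in(0,1)\cup(1,2)$, then $\ell=1$ and $w=nx^{-\alpha}\to0$, which proves
the claim. In the other cases, writing $x=t\gamma_n$ with $t\to\infty$, we have
\[
n(\log x)^2x^{-\min(\alpha,2)}\le c\,(1+\log t)^2\,t^{-\min(\alpha,2)}\to0.
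\]
For $\alpha\in\{1,2\}$ this says that $\ell(x)w\to0$, and it remains to note
that $e^{-\lambda/\sqrt w}\le cw$. For $\alpha>2$ it says that
$\sqrt w\log x\to0$, so that eventually $e^{-\lambda/\sqrt w}\le x^{-\alpha}$.
Thus \eqref{neg} holds in all cases.

\medskip
\emph{Step 2: Smooth functions.} Let $\chi$ be a $C^2$ distribution function
whose density is supported in $[1/2,2]$. Put $f(t)=\chi(t/x)$ and
$I(\chi)=\int t^{-\alpha}\chi'(t)\,dt$. Let $N=N_n$ be uniform on
$\{0,\dots,n-1\}$ and independent of the sequence $(A_i,B_i)$. Then
\eqref{tel} reads
\[
n^{-1}x^\alpha\,\E\chi(T_n/x)=\E X_n,\qquad X_n=x^\alpha G_f(\eta_N,R_N).
\]
For real numbers $s_n\to s\in(0,\infty)$ and $r_n=o(x)$, bounded convergence
gives
\[
x^\alpha\,\E f(r_n+s_nZ)
=\int_{1/2}^2\chi'(t)\,x^\alpha\,\PP\{s_nZ>tx-r_n\}\,dt
\to c^+s^\alpha I(\chi).
\]
Now $\eta_N\to\eta\in(0,\infty)$ in probability, and $R_N/x\to0$ in probability
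by \eqref{neg}. Arguing along almost surely convergent subsequences, we
conclude that
\[
X_n\to c^+I(\chi)\bigl[(1+\eta)^\alpha-\eta^\alpha\bigr]
\qquad\text{in probability.}
\]
Lemma~\ref{inc} with $u=h=x/4$, together with \eqref{tails}, shows that
\[
|X_n|\le c\,(1+\eta)^{\alpha-\beta}
+c\,\ell(x)(1+\eta_N)^\beta\one_{\{|R_N|>x/4\}}.
\]
The first term is integrable by \eqref{mom}, and the second tends to zero in
$L^1$ by \eqref{neg}. Hence $(X_n)$ is uniformly integrable, and
\begin{equation}\label{smooth}
n^{-1}x^\alpha\,\E\chi(T_n/x)\to\kappa\,c^+I(\chi).
\end{equation}

\medskip
\emph{Step 3: Removing the smoothing.} Let $0<\eps<1/2$. If $\chi'$ is
supported in $[1-\eps,1]$, then $\chi\ge\one_{(1,\infty)}$ and
$I(\chi)\le(1-\eps)^{-\alpha}$. If $\chi'$ is supported in $[1,1+\eps]$, then
$\chi\le\one_{(1,\infty)}$ and $I(\chi)\ge(1+\eps)^{-\alpha}$. Apply
\eqref{smooth} to both functions and let $\eps\downarrow0$. This proves
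\eqref{goal}, and hence \eqref{limit}.

Finally, by \eqref{limit} it is enough to prove \eqref{bound} for each fixed
$n$. This follows from
\[
\PP\{T_n>x\}\le n\,\PP\{|Z|>x/n\}\le c\,n^{1+\alpha}(1+x)^{-\alpha}
\]
and $\PP\{|Y|>x\}\ge c\,(1+x)^{-\alpha}$, both valid for all $x\ge0$ by
Theorem~\ref{KG}. \qed

\begin{thebibliography}{99}

\bibitem{BJMW} K. Bartkiewicz, A. Jakubowski, T. Mikosch and O. Wintenberger,
Stable limits for sums of dependent infinite variance random variables,
\emph{Probab. Theory Related Fields} \textbf{150} (2011) 337--372.

\bibitem{BDMZ} D. Buraczewski, E. Damek, T. Mikosch and J. Zienkiewicz, Large
deviations for solutions to stochastic recurrence equations under Kesten's
condition, \emph{Ann. Probab.} \textbf{41} (2013) 2755--2790.

\bibitem{CRZ} B. Chen, C.-H. Rhee and B. Zwart, Sample-path large deviations
for a class of heavy-tailed Markov-additive processes, arXiv:2010.10751.

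\bibitem{CH} D. B. H. Cline and T. Hsing, Large deviation probabilities for
sums of random variables with heavy or subexponential tails, arXiv:2211.16340.

\bibitem{Gol} C. M. Goldie, Implicit renewal theory and tails of solutions of
random equations, \emph{Ann. Appl. Probab.} \textbf{1} (1991) 126--166.

\bibitem{HJ} J. Hoffmann-J{\o}rgensen, Sums of independent Banach space valued
random variables, \emph{Studia Math.} \textbf{52} (1974) 159--186.

\bibitem{J93} A. Jakubowski, Minimal conditions in $p$-stable limit theorems,
\emph{Stochastic Process. Appl.} \textbf{44} (1993) 291--327.

\bibitem{J97} A. Jakubowski, Minimal conditions in $p$-stable limit theorems
II, \emph{Stochastic Process. Appl.} \textbf{68} (1997) 1--20.

\bibitem{Kes} H. Kesten, Random difference equations and renewal theory for
products of random matrices, \emph{Acta Math.} \textbf{131} (1973) 207--248.

\bibitem{Lin} J. W. Lindeberg, Eine neue Herleitung des Exponentialgesetzes in
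der Wahrscheinlichkeitsrechnung, \emph{Math. Z.} \textbf{15} (1922) 211--225.

\bibitem{MW13} T. Mikosch and O. Wintenberger, Precise large deviations for
dependent regularly varying sequences, \emph{Probab. Theory Related Fields}
\textbf{156} (2013) 851--887.

\bibitem{MW14} T. Mikosch and O. Wintenberger, The cluster index of regularly
varying sequences with applications to limit theory for functions of
multivariate Markov chains, \emph{Probab. Theory Related Fields} \textbf{159}
(2014) 157--196.

\bibitem{MW16} T. Mikosch and O. Wintenberger, A large deviations approach to
limit theory for heavy-tailed time series, \emph{Probab. Theory Related Fields}
\textbf{166} (2016) 233--269.

\bibitem{AVN} A. V. Nagaev, Integral limit theorems for large deviations when
Cram\'er's condition is not fulfilled I, II, \emph{Theory Probab. Appl.}
\textbf{14} (1969) 51--64, 193--208.

\bibitem{SVN} S. V. Nagaev, Large deviations of sums of independent random
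variables, \emph{Ann. Probab.} \textbf{7} (1979) 745--789.

\end{thebibliography}

\end{document}
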